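\documentclass[aps,pra,preprint,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Sharp Saturation Laws for Quantum Correlations of Dephased Qudit Pairs: From $1/d$ to the Optimal $1/d^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair of qudits exposed to pure dephasing retains a bounded amount of quantum correlation, however large the dimension $d$. For the maximally entangled initial state, Akhound proved that the negativity approaches its limit as $1/d$ and found the same rate numerically for the discord. We prove the discord law, with an explicit coefficient and the exact leading form of its exponentially small remainder. We then show that $1/d$ is not the best possible rate. Maximized over the initial states $\sum_n\sqrt{q_n}\ket{n,n}$, the discord equals $D_\infty-\pi^2\F/(3d^2)+O(d^{-3})$, where $\F$ is the Fisher information of the phase noise. A single sine-shaped state attains this value at every time and for every spectral density, and its limiting shape is the only one that does. The leading correction holds for every phase density with finite $D_\infty$, without smoothness assumptions. If the mean excitation number is bounded by $E$ instead, the correction is $4\zeta^3\F/(81E^2)$, where $-\zeta$ is the first zero of the Airy function. These formulas determine the leading finite-dimension and finite-energy corrections to the quantum capacity of bosonic dephasing channels.
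\end{abstract}
\maketitle

\section{Introduction}

Adding levels to a quantum system increases the entanglement that it can hold. Under pure dephasing this gain is limited, because coherence between distant levels is lost much faster than coherence between neighbors. The surviving correlations therefore saturate with the dimension. Since every additional level has to be prepared and controlled, it matters how fast the limit is approached and which states approach it fastest.

In this paper we answer both questions for perfectly correlated qudit pairs in the exactly solvable independent boson model. We first prove that the discord of the maximally entangled state converges as $1/d$. Our main result is that the best initial state converges as $1/d^2$, with a coefficient that we determine by matching upper and lower bounds. The proof writes the discord as an average of local terms and shows that each term acts as a second derivative on slowly varying amplitudes. The same method covers arbitrary phase noise and a constraint on the mean energy.

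\subsection{Context and Motivation}

Our starting point is the work of Akhound~\cite{Akhound}, who considered a maximally entangled pair whose coherences decay as $r^{(n-m)^2}$. For the negativity, that work proves
\begin{equation}
\mathcal N^{\rm Bell}_d=\sum_{k\ge1}r^{k^2}-\frac1d\sum_{k\ge1}k\,r^{k^2}+O\bigl(r^{d^2}\bigr).
\label{eq:neg-bell}
\end{equation}
For the discord it reports fits of the form $A-C/d$. It leaves open the proof of this form, the values of the constants, the size of the remainder, and whether a $d^{-2}$ term is present. Other initial states are outside its scope.

The same entropy difference appears in the theory of the bosonic dephasing channel. Lami and Wilde~\cite{LamiWilde} obtained its $d\to\infty$ limit from Szeg\H{o}'s theorem and proved that this limit is the unconstrained quantum and private capacity. They posed the energy-constrained problem and pointed out the lower bound given by uniform populations. Arqand and Smith~\cite{ArqandSmith}, building on Ref.~\cite{WildeQi}, recently proved that four energy-constrained capacities coincide and equal a supremum over photon-number distributions. Its finite-dimensional version had been studied numerically, for up to nine levels, by Arqand, Memarzadeh, and Mancini~\cite{AMM}, who fitted the optimizer by a discrete Gaussian. To our knowledge, neither the rate at which these suprema converge nor the asymptotically optimal input has been determined before.

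\subsection{Organization of the Paper}

Section~\ref{sec:model} defines the model. Section~\ref{sec:bell} proves the $1/d$ law for the discord. Section~\ref{sec:local} develops the local expansion, and Sec.~\ref{sec:optimal} uses it to prove the optimal $1/d^2$ law. Section~\ref{sec:general} treats arbitrary phase noise and finite energy, and Sec.~\ref{sec:unified} compares discord with negativity. Limitations and conclusions follow. Two technical estimates are proved in the appendices.

\section{Physical Model and Problem Framework}
\label{sec:model}

Each of two qudits couples to its own bosonic reservoir through the operator $\sum_n n\ket n\bra n$. Up to a diagonal local unitary, the exact evolution~\cite{BreuerPetruccione} multiplies $\ket n\bra m$ by $e^{-(n-m)^2\Gamma(t)}$, where
\begin{equation}
\Gamma(t)=\int_0^\infty d\omega\,\frac{J(\omega)}{\omega^2}\coth\Bigl(\frac{\omega}{2k_BT}\Bigr)(1-\cos\omega t)
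\end{equation}
and $J$ is the spectral density. We put $r=e^{-\Gamma_A(t)-\Gamma_B(t)}$ and assume $0<r<1$. The initial state is
\begin{equation}
\ket{\Psi_q}=\sum_n\sqrt{q_n}\,\ket{n,n},
\label{eq:initial}
\end{equation}
with $q$ a probability distribution. The Bell state of Ref.~\cite{Akhound} has $q_n=1/d$.

Throughout, an integral without limits runs over the circle with measure $d\theta/2\pi$. A \emph{phase density} is a function $f\ge0$ with $\int f=1$, and $\hat f_k=\int fe^{-ik\theta}$. The evolved state is
\begin{equation}
\rho=\sum_{n,m}M_{nm}\ket{n,n}\bra{m,m},\qquad M_{nm}=\sqrt{q_nq_m}\,\hat f_{n-m},
\label{eq:state}
\end{equation}
where the independent boson model has the density
\begin{equation}
f_r=\sum_{k\in\mathbb Z}r^{k^2}z^k=G\prod_{m\ge1}(1+r^{2m-1}z)(1+r^{2m-1}z^{-1}),\qquad G=\prod_{m\ge1}(1-r^{2m}),
\label{eq:triple}
\end{equation}
with $z=e^{i\theta}$. The second form is Jacobi's triple product, and it shows that $f_r$ is strictly positive. From Sec.~\ref{sec:local} onward we allow other densities in Eq.~\eqref{eq:state}.

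Both marginals of $\rho$ have the Shannon entropy $H(q)$. Measuring one qudit in the level basis leaves the other pure, so the classical correlation takes its largest possible value $H(q)$, as in Ref.~\cite{Akhound}. The discord, in nats, is therefore
\begin{equation}
D(q)=H(q)-S(M)=S(M\Vert\operatorname{diag}q),
\label{eq:discord}
\end{equation}
where $S(\cdot)$ is the von Neumann entropy and $S(\cdot\Vert\cdot)$ is the relative entropy. It is unchanged when $q$ is shifted along the levels. We shall repeatedly use the data-processing inequality, by which no channel increases the relative entropy~\cite{Lindblad}.

Two functionals of the noise govern our results:
\begin{equation}
D_\infty=\int f\ln f,\qquad \F=\int_{\{f>0\}}\frac{f'^2}{f}\,\frac{d\theta}{2\pi}=4\int\bigl[(\sqrt f)'\bigr]^2 .
\end{equation}
The Fisher information $\F$ is set to $\infty$ unless $\sqrt f$ belongs to the Sobolev space $H^1$. We always assume $D_\infty<\infty$, and we call $\delta(q,f)=D_\infty-D(q)$ the \emph{deficit}. By Eq.~\eqref{eq:triple}, $\ln f_r$ has mean $\ln G$ and Fourier coefficients $(-1)^{k-1}r^k/[k(1-r^{2k})]$ for $k\ge1$. Parseval's identity gives
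\begin{equation}
D_\infty(r)=\ln G+2\sum_{k\ge1}\frac{(-1)^{k-1}r^{k^2+k}}{k(1-r^{2k})},\qquad
\F(r)=2\sum_{k\ge1}\frac{(-1)^{k-1}k\,r^{k^2+k}}{1-r^{2k}} .
\label{eq:series}
\end{equation}
The first of these series is due to Lami and Wilde~\cite{LamiWilde}.

We study the two optimal values
\begin{equation}
D^{\max}_d=\max_{q\text{ on }\{0,\dots,d-1\}}D(q),\qquad
D^{\max}(E)=\sup_{q\text{ on }\{0,1,\dots\},\ \sum_n nq_n\le E}D(q).
\end{equation}
Both have an operational meaning for the dephasing channel $\Lambda_f:\ket n\bra m\mapsto\hat f_{n-m}\ket n\bra m$. The first is the quantum capacity of $\Lambda_f$ restricted to $d$ levels~\cite{DevetakShor,AMM}. For every phase density and every finite $E$, the second equals the quantum, private, two-way quantum, and two-way private capacity of $\Lambda_f$ at mean photon number at most $E$~\cite{ArqandSmith}.

\section{Exact Saturation Law for the Discord of the Bell State}
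\label{sec:bell}

For uniform populations, $M=T_d/d$ with the Toeplitz matrix $T_d=(r^{(n-m)^2})_{n,m=0}^{d-1}$. Equation~\eqref{eq:discord} becomes $D^{\rm Bell}_d=d^{-1}\Tr T_d\ln T_d$. For $s\ge0$, define the real numbers
\begin{equation}
L_k(s)=\int\ln(f_r+s)\,e^{-ik\theta}.
\end{equation}

\begin{theorem}
\label{thm:bell}
For every $r\in(0,1)$ and $d\ge1$,
\begin{equation}
\boxed{\;D^{\rm Bell}_d=D_\infty(r)-\frac{C_D(r)}{d}+R_d,\qquad C_D(r)=\int_0^\infty\sum_{k\ge1}k\,L_k(s)^2\,ds\;}
\end{equation}
with $0<C_D(r)<\infty$ and $R_d\ge0$. As $d\to\infty$ at fixed $r$,
\begin{equation}
R_d=\frac{G^3}{2(1-r^2)^2}\,\frac{r^{2d+2}}{d^2}\,\bigl[1+O(1/d)\bigr].
\label{eq:remainder}
\end{equation}
\end{theorem}

\begin{proof}
For $x>0$ we have $\int_0^\infty[\ln(1+x/s)-x/(1+s)]\,ds=x-x\ln x$. Apply this to the eigenvalues of $T_d$ and to the values of $f_r$. Since $\Tr T_d=d\int f_r$, the linear terms cancel:
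\begin{equation}
d\,(D_\infty-D^{\rm Bell}_d)=\int_0^\infty\bigl[\ln\det(T_d+s)-d\,L_0(s)\bigr]\,ds.
\label{eq:logdet}
\end{equation}
Let $\phi_\pm=\exp\sum_{k\ge1}L_kz^{\pm k}$, and let $b_m(s)$ be the Fourier coefficients of $b=\phi_-/\phi_+$, which has modulus one on the circle. For a smooth positive symbol, the Geronimo--Case--Borodin--Okounkov identity~\cite{GeronimoCase,BorodinOkounkov,BasorWidom} states that
\begin{equation}
\ln\det(T_d+s)-d\,L_0=\sum_{k\ge1}kL_k^2+\ln\det(1-\mathsf K_d),\qquad
\mathsf K_d(i,j)=\sum_{k\ge1}b_{i+k}\overline{b_{j+k}},
\label{eq:BO}
\end{equation}
where $\mathsf K_d$ acts on $\ell^2(\{d,d+1,\dots\})$. Since $|b|=1$, we have $0\le\mathsf K_d\le1$.

The sum $\sum_kkL_k(s)^2$ is positive, continuous in $s\ge0$, and $O(s^{-2})$ at infinity. Hence $0<C_D<\infty$. Substituting Eq.~\eqref{eq:BO} into Eq.~\eqref{eq:logdet} proves the expansion, with
\begin{equation}
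R_d=-\frac1d\int_0^\infty\ln\det\bigl(1-\mathsf K_d(s)\bigr)\,ds\ \ge0.
\label{eq:R-exact}
\end{equation}
Appendix~\ref{app:remainder} derives Eq.~\eqref{eq:remainder} from this formula.
\end{proof}

The existence of a $1/d$ term is an instance of the classical second-order Szeg\H{o} theory~\cite{Widom}. Theorem~\ref{thm:bell} identifies the constants fitted in Ref.~\cite{Akhound} as the differences of $D_\infty(r)$ and of $C_D(r)$ between the peak and the trough of a revival, for any spectral density. It also shows that no $d^{-2}$ term, or any higher power-law term, is present. The remainder is exponential in $d$, so the Gaussian remainder of Eq.~\eqref{eq:neg-bell} does not carry over to the discord.

\section{Local Structure of the Discord}
\label{sec:local}

For nonuniform populations, $M$ is no longer a Toeplitz matrix and a different method is needed. The functions $e_n=\sqrt f\,e^{in\theta}$ are unit vectors in $L^2$, and $M$ is the Gram matrix of the vectors $\sqrt{q_n}\,e_n$. Thus $S(M)=S(\sigma(q))$, where
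\begin{equation}
\sigma(Q)=\sum_nQ(n)\ket{e_n}\bra{e_n}=\sqrt f\,Q(N)\sqrt f,\qquad N=-i\partial_\theta .
\end{equation}

It suffices to consider finitely supported $q$, and we do so from now on. Indeed, let $q$ have finite mean, and let $q^{(m)}$ be $q$ conditioned on $n\le m$, an event of probability $w_m\to1$. Conditioning does not increase the mean, and $H(q^{(m)})\to H(q)<\infty$. Concavity of the entropy gives $S(\sigma(q))\ge w_mS(\sigma(q^{(m)}))$, so $D(q)\le\liminf_mD(q^{(m)})$.

\subsection{A Comparison Principle}

In the rest of this section $f$ is bounded. For a bounded function $Q\ge0$, which need not be summable, and an integer $n$ with $Q(n)>0$, define the \emph{local discord}
\begin{equation}
g_n(Q)=\Bigl\langle e_n,\ln\frac{\sigma(Q)}{Q(n)}\,e_n\Bigr\rangle
=\int_0^\infty\Bigl[\frac1{1+s}-\Bigl\langle e_n,\Bigl(\frac{\sigma(Q)}{Q(n)}+s\Bigr)^{-1}e_n\Bigr\rangle\Bigr]ds.
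\label{eq:g}
\end{equation}

\begin{lemma}
\label{lem:comparison}
We have $g_n(Q)\ge0$. If $Q$ is positive on the support of $q$, then
\begin{equation}
D(q)=\sum_nq_n\,g_n(q)\le\sum_nq_n\,g_n(Q),
\end{equation}
where the sums run over that support.
\end{lemma}

\begin{proof}
Inversion reverses the operator order, and $\sigma(Q)/Q(n)\ge\ket{e_n}\bra{e_n}$. The integrand in Eq.~\eqref{eq:g} is therefore nonnegative. The equality follows from $\Tr\sigma(q)\ln\sigma(q)=\sum_nq_n\langle e_n,\ln\sigma(q)\,e_n\rangle$.

Let $\tilde Q$ be the restriction of $Q$ to the support of $q$. Since $\sigma(\tilde Q)\le\sigma(Q)$, Eq.~\eqref{eq:g} gives $g_n(\tilde Q)\le g_n(Q)$. Finally,
\begin{equation}
\sum_nq_n\,g_n(\tilde Q)-D(q)=S(q\Vert\tilde Q)-S\bigl(\sigma(q)\Vert\sigma(\tilde Q)\bigr)\ge0,
\end{equation}
by data processing for the finite-dimensional channel $n\mapsto\ket{e_n}\bra{e_n}$.
\end{proof}

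One function $Q$ with uniformly small local discord thus bounds the discord of all states at once.

\subsection{Expansion for Slowly Varying Populations}

Let $\ell\ge1$. We call a bounded function $Q:\mathbb R\to[0,\infty)$ \emph{$(K,\ell)$-regular} at an integer $n$ if $Q(n)>0$, $Q$ is $C^4$ on $[n-\ell,n+\ell]$, and
\begin{align}
|Q^{(j)}(x)|&\le K\ell^{-j}Q(n) &&\text{for }|x-n|\le\ell,\ 1\le j\le4,\label{eq:reg1}\\
Q(n+k)&\le Kk^2Q(n) &&\text{for integers }|k|>\ell.\label{eq:reg2}
\end{align}

\begin{lemma}
\label{lem:local}
Let $f$ be smooth and strictly positive, and let $Q$ be $(K,\ell)$-regular at $n$. Then
\begin{equation}
\Bigl|\,g_n(Q)-D_\infty-\frac{\F}{3}\,\frac{(\sqrt Q)''(n)}{\sqrt{Q(n)}}\Bigr|\le C\ell^{-4},
\label{eq:local}
\end{equation}
where $C$ depends only on $f$ and $K$. If instead $f=\chi^{144}$ with $\chi\ge0$ smooth and possibly vanishing, the bound holds with $C\ell^{-3}$ on the right.
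\end{lemma}

The second case is used only for general noise, and the exponent $144$ is merely convenient.

\begin{proof}
\textit{Step 1 -- Taylor expansion.} By shifting and rescaling, take $n=0$ and $Q(0)=1$. Put $\epsilon=1/\ell$ and $\alpha_j=Q^{(j)}(0)/j!$, so that $|\alpha_j|\le K\epsilon^j$ for $1\le j\le4$. For all integers $k$ and $0\le j\le3$,
\begin{equation}
\Bigl|Q(k)-1-\sum_{i=1}^{j}\alpha_ik^i\Bigr|\le C\epsilon^{j+1}k^6 .
\label{eq:taylor}
\end{equation}
For $|k|\le\ell$ this is Taylor's theorem. For $|k|>\ell$ it follows from Eq.~\eqref{eq:reg2} and $\epsilon|k|>1$. Set $V=Q(N)-1$. By Eq.~\eqref{eq:taylor}, the symmetric operator $V-\sum_{i=1}^{j}\alpha_iN^i$ annihilates constants and maps $H^{m+6}$ to $H^m$ with norm at most $C\epsilon^{j+1}$.

\textit{Step 2 -- An exact resolvent identity.} For $s>0$ define
\begin{equation}
\psi=\frac{f}{f+s},\qquad \G=\sqrt f\,\bigl(\sigma(Q)+s\bigr)^{-1}\sqrt f,
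\end{equation}
so that $0\le\G\le s^{-1}\max f$. Since $\int_0^\infty[(1+s)^{-1}-\int\psi]\,ds=D_\infty$, Eq.~\eqref{eq:g} reads
\begin{equation}
g_0(Q)-D_\infty=\int_0^\infty I(s)\,ds,\qquad I(s)=\int\psi-\langle1,\G1\rangle .
\end{equation}
Because $\sigma(Q)=f+\sqrt f\,V\sqrt f$, the resolvent identity gives $\G=\psi-\psi V\psi+\psi V\G V\psi$, with $\psi$ acting by multiplication. Substitute this identity into itself once. In terms of the functions $v=V\psi$ and $y=V(\psi v)$, the result is
\begin{equation}
I(s)=\langle\psi,v\rangle-\langle v,\psi v\rangle+\langle\psi v,y\rangle-\langle y,\G y\rangle .
\label{eq:four}
\end{equation}

\textit{Step 3 -- Estimating the four terms.} Let $A_s=\|\psi-\int\psi\|_{C^{12}}$ and $B_s=\|\psi\|_{C^{12}}$. Step~1 gives $\|v\|_{H^6}\le C\epsilon A_s$ and $\|y\|_{L^2}\le C\epsilon^2A_sB_s$. More precisely, it gives
\begin{align*}
\langle\psi,v\rangle&=\textstyle\sum_{j=1}^3\alpha_j\langle\psi,N^j\psi\rangle+O(\epsilon^4A_s^2),\\
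\langle v,\psi v\rangle&=\alpha_1^2\langle N\psi,\psi N\psi\rangle+2\alpha_1\alpha_2\operatorname{Re}\langle N\psi,\psi N^2\psi\rangle+O(\epsilon^4A_s^2B_s),\\
\langle\psi v,y\rangle&=\alpha_1^3\langle\psi N\psi,N(\psi N\psi)\rangle+O(\epsilon^4A_s^2B_s^2),\\
\langle y,\G y\rangle&=O(\epsilon^4A_s^2B_s^2/s).
\end{align*}
The function $\psi$ is real, so every inner product containing an odd number of factors $N=-i\partial_\theta$ has zero real part. Taking the real part of Eq.~\eqref{eq:four} leaves
\begin{equation}
\Bigl|I(s)-\alpha_2\int\psi'^2+\alpha_1^2\int\psi\,\psi'^2\Bigr|\le C\epsilon^4A_s^2\Bigl(1+B_s^2+\frac{B_s^2}{s}\Bigr).
\label{eq:Is}
\end{equation}

\textit{Step 4 -- Integration over $s$.} We have $\psi'=sf'/(f+s)^2$. Wherever $f>0$,
\begin{equation}
\int_0^\infty\frac{s^2\,ds}{(f+s)^4}=\frac1{3f},\qquad \int_0^\infty\frac{f s^2\,ds}{(f+s)^5}=\frac1{12f},
\end{equation}
while $\psi'=0$ at the zeros of $f$. The main terms of $I(s)$ therefore integrate to
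\begin{equation}
\frac{\F}{3}\Bigl(\alpha_2-\frac{\alpha_1^2}{4}\Bigr)=\frac{\F}{3}\,(\sqrt Q)''(0).
\end{equation}
If $f$ is strictly positive, the two forms $\psi=f/(f+s)=1-s/(f+s)$ give $B_s\le C$ and $A_s\le C\min(s,1/s)$. The right side of Eq.~\eqref{eq:Is} then integrates to $O(\epsilon^4)$.

If $f=\chi^{144}$, the same bounds hold for $s\ge1$. For $s\le1$, write $\psi=\Xi(\chi s^{-1/144})$, where $\Xi(x)=x^{144}/(1+x^{144})$ has bounded derivatives. This gives $A_s,B_s\le Cs^{-1/12}$. The right side of Eq.~\eqref{eq:Is} is at most $C\epsilon^4s^{-4/3}$, whose integral over $[\epsilon^3,1]$ is $O(\epsilon^3)$. On $[0,\epsilon^3]$, both $\int\psi$ and $\langle1,\G1\rangle$ lie in $[0,1]$. The left side of Eq.~\eqref{eq:Is} is then at most $1+C\epsilon^2s^{-1/6}$, which also contributes $O(\epsilon^3)$.
\end{proof}

One consequence will be used twice. Call a smooth function $u$ on $\mathbb R$ a \emph{test function} if $\inf u>0$ and $u,u',\dots,u^{(4)}$ are bounded. For $0<h\le1$, the function $Q(x)=u(hx)^2$ is $(K,1/h)$-regular at every integer, with $K$ depending only on $u$. For smooth positive $f$ and every $q$, Lemmas~\ref{lem:comparison} and~\ref{lem:local} give
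\begin{equation}
\delta(q,f)\ge-\frac{\F h^2}{3}\sum_nq_n\,\frac{u''(hn)}{u(hn)}-Ch^4,
\label{eq:test}
\end{equation}
with $C$ independent of $q$ and $h$.

\section{The Optimal Saturation Law}
\label{sec:optimal}

\subsection{States with Soft Edges}

A \emph{profile} is a smooth function $c$ on an interval $[0,X]$ that is positive in the interior, has simple zeros at both ends, and satisfies $\int_0^Xc^2dx=1$. We extend it by zero and set
\begin{equation}
q^h_n=c(hn)^2/Z_h,\qquad Z_h=\sum_nc(hn)^2=h^{-1}+O(1).
\end{equation}

\begin{lemma}
\label{lem:profile}
For smooth, strictly positive $f$ and any profile $c$, as $h\to0$,
\begin{equation}
\delta(q^h,f)\le\frac{\F h^2}{3}\int_0^Xc'^2dx+O(h^3).
\end{equation}
For $f=\chi^{144}$ with $\chi\ge0$ smooth, the same holds with error $O(h^3\ln(1/h))$.
\end{lemma}

\begin{proof}
Let $Q(x)=c(hx)^2$. For $0<n<X/h$, let $\ell_n$ be the distance from $n$ to $\{0,X/h\}$. The zeros of $c$ are simple, so $Q(n)/(h\ell_n)^2$ lies between two positive constants and $q_n^h\le Ch^3\ell_n^2$.

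On $[n-\ell_n,n+\ell_n]$ we have $|Q'|\le Ch^2\ell_n$, and $|Q^{(j)}|\le Ch^j\le Ch^2\ell_n^{2-j}$ for $2\le j\le4$. Also $Q(n+k)\le Ch^2(\ell_n+|k|)^2$. Hence $Q$ is $(K,\ell_n)$-regular at $n$ whenever $\ell_n\ge1$, with $K$ depending only on $c$.

By Lemma~\ref{lem:comparison}, $\delta=\sum_nq^h_n[D_\infty-g_n(Q)]$. Levels with $\ell_n<1$ contribute at most $Ch^3$, because $g_n\ge0$. For the others we use Lemma~\ref{lem:local}. Its errors sum to at most $Ch^3\sum_n\ell_n^{-2}$ in the first case and $Ch^3\sum_n\ell_n^{-1}$ in the second. Its main terms give the Riemann sum
\begin{equation}
-\frac{\F h^2}{3Z_h}\sum_{\ell_n\ge1}c(hn)\,c''(hn)=\frac{\F h^2}{3}\Bigl[\int_0^Xc'^2dx+O(h)\Bigr],
\end{equation}
where we integrated by parts.
\end{proof}

The profile $c=\sqrt2\sin\pi x$ with $h=1/(d+1)$, shifted by one level, defines the \emph{sine state}
\begin{equation}
\ket{\Psi^{\sin}_d}=\sqrt{\frac2{d+1}}\sum_{n=0}^{d-1}\sin\frac{\pi(n+1)}{d+1}\,\ket{n,n}.
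\label{eq:sine}
\end{equation}

\subsection{Asymptotic Optimality of the Sine State}

\begin{theorem}
\label{thm:optimal}
Let $f$ be smooth and strictly positive, as is $f_r$ for every $r\in(0,1)$. There is a constant $d_0>0$, depending only on $f$, such that for all $d\ge1$
\begin{equation}
D^{\max}_d\le D_\infty-\frac{\pi^2\F}{3(d+d_0)^2}.
\label{eq:converse}
\end{equation}
The sine state attains this bound up to $O(d^{-3})$, and hence
\begin{equation}
\boxed{\;D^{\max}_d=D_\infty-\frac{\pi^2\F}{3d^2}+O(d^{-3})\;}
\label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:profile} bounds the deficit of the sine state by $\pi^2\F/(3d^2)+O(d^{-3})$, so it remains to prove Eq.~\eqref{eq:converse}. If $\F=0$, then $f=1$ and both sides vanish. Assume $\F>0$.

For a constant $a\ge1$ to be fixed, put $x_0=2\pi a$, $\kappa=\pi/(d-1+2x_0)$, and
\begin{equation}
\varphi(x)=\kappa^{-1}\sin\kappa(x+x_0),\qquad Q=\max(\varphi^2-a^2,0).
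\end{equation}
Using $\varphi''=-\kappa^2\varphi$ and $\varphi'^2=1-\kappa^2\varphi^2$, we find that wherever $Q>0$,
\begin{equation}
\frac{(\sqrt Q)''}{\sqrt Q}=\frac{Q''}{2Q}-\frac{Q'^2}{4Q^2}=-\kappa^2-\frac{a^2(1-a^2\kappa^2)}{Q^2}\le-\kappa^2-\frac{a^2}{2Q^2},
\label{eq:barrier}
\end{equation}
since $a\kappa\le1/4$. The last term will absorb the error in Lemma~\ref{lem:local}.

Fix $0\le n\le d-1$ and set $\ell=\varphi(n)/2$. Since $\kappa x_0\le\pi/2$, we have $\varphi(n)\ge\kappa^{-1}\sin\kappa x_0\ge2x_0/\pi=4a$. Thus
\begin{equation}
2a\le\ell\le\frac1{2\kappa},\qquad 3\ell^2\le Q(n)\le4\ell^2 .
\end{equation}
Because $|\varphi'|\le1$, we have $\ell\le\varphi\le3\ell$ on $[n-\ell,n+\ell]$. On this interval $Q=\varphi^2-a^2$ is smooth, $|Q'|\le6\ell$, and $|Q^{(j)}|\le2(2\kappa)^{j-2}\le2\ell^{2-j}$ for $j\ge2$. For $|k|>\ell$ we have $Q(n+k)\le(2\ell+|k|)^2\le9k^2$. Hence $Q$ is $(3,\ell)$-regular at $n$.

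Let $C$ be the constant of Lemma~\ref{lem:local} for $K=3$. It does not depend on $a$, $d$, or $n$. Since $\ell^{-4}\le16/Q(n)^2$, Eqs.~\eqref{eq:local} and~\eqref{eq:barrier} give
\begin{equation}
g_n(Q)\le D_\infty-\frac{\F\kappa^2}{3}-\frac{\F a^2/6-16C}{Q(n)^2}.
\end{equation}
Choose $a\ge1$ with $\F a^2\ge96C$. Then $g_n(Q)\le D_\infty-\F\kappa^2/3$ on all $d$ levels, and Lemma~\ref{lem:comparison} yields Eq.~\eqref{eq:converse} with $d_0=4\pi a-1$.
\end{proof}

\begin{corollary}[Uniqueness of the optimal shape]
\label{cor:unique}
Let $f$ be smooth, strictly positive, and nonconstant. Suppose that distributions $q^{(d)}$ on $\{0,\dots,d-1\}$ satisfy $d^2\delta(q^{(d)},f)\to\pi^2\F/3$, as the exact maximizers do. Then, for every continuous $U$,
\begin{equation}
\sum_nq^{(d)}_n\,U(n/d)\longrightarrow\int_0^12\sin^2(\pi x)\,U(x)\,dx.
\end{equation}
\end{corollary}

\begin{proof}
It suffices to treat $U$ smooth on $\mathbb R$. Let $\mu$ be a limit point of the left side. Let $\lambda_\eta(\tau)$ be the lowest Dirichlet eigenvalue of $-\partial_x^2+\tau U$ on $[-\eta,1+\eta]$. For $\eta>0$, its positive eigenfunction agrees on $[0,1]$ with a test function $u$, and there $-u''/u=\lambda_\eta(\tau)-\tau U$. Equation~\eqref{eq:test} with $h=1/d$ gives $\pi^2\ge\lambda_\eta(\tau)-\tau\mu$. Letting $\eta\to0$ and using first-order perturbation theory, we obtain
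\begin{equation}
\tau\mu\ge\lambda_0(\tau)-\pi^2=\tau\int_0^12\sin^2(\pi x)\,U(x)\,dx+O(\tau^2).
\end{equation}
Both signs of $\tau$ are allowed, which identifies $\mu$.
\end{proof}

\subsection{Physical Interpretation: The Cost of a Sharp Edge}

The Bell state has constant populations, so levels far from the ends have local discord close to $D_\infty$. Its deficit comes from the levels near the two ends, which carry a weight of order $1/d$. The sine state reduces that weight to order $d^{-3}$ and pays instead for a gradient spread over all levels. By Lemma~\ref{lem:profile}, the price is $\F\,\F_q/12$, where $\F_q=4h^2\int_0^Xc'^2dx$ is the Fisher information of the population profile. Minimizing it is the ground-state problem for a particle in a box.

\subsection{Relation to Prior Work}

Sine profiles are familiar from optimal phase estimation~\cite{LuisPerina,BerryWiseman}, including estimation under collective dephasing~\cite{Knysh}. Airy profiles play the same role at fixed mean photon number~\cite{SummyPegg,BerryHall}. Those works optimize a phase error or a quantum Fisher information. The new step here is Lemma~\ref{lem:local}, which reduces a difference of von Neumann entropies to the same variational problems and fixes the coefficient $\F/3$.

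The use of a positive comparison function follows the eigenvalue bounds of Barta~\cite{Barta} and of Donsker and Varadhan~\cite{DonskerVaradhan}. Lemma~\ref{lem:comparison} is a tangent-plane form of the known concavity of the coherent information of degradable channels, which is also used in Ref.~\cite{AMM}. Corollary~\ref{cor:unique} shows that the discrete Gaussians fitted there at small $d$ cannot remain optimal as $d\to\infty$. Their rescaled limits are truncated Gaussians, uniform distributions, or point masses.

\section{Extending the Optimal Law to Arbitrary Noise and Finite Energy}
\label{sec:general}

We now drop smoothness and positivity. The map $f\mapsto M$, which we write as $M_f$, is the channel that prepares $\sum_n\sqrt{q_n}e^{-in\theta}\ket n$ from a classical angle $\theta$. Suppose that $f=\mathbb E f_\xi$ is a mixture of phase densities with $\mathbb E\int f_\xi\ln f_\xi<\infty$. Data processing gives
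\begin{equation}
\mathbb E\,\delta(q,f_\xi)-\delta(q,f)=\mathbb E\bigl[S(f_\xi\Vert f)-S(M_{f_\xi}\Vert M_f)\bigr]\ge0 .
\label{eq:convex}
\end{equation}
The deficit is therefore convex in $f$. Appendix~\ref{app:rough} uses this fact to extend Lemma~\ref{lem:profile} as follows.

\begin{lemma}
\label{lem:rough}
For every phase density with $\F<\infty$ and every profile $c$,
\begin{equation}
\limsup_{h\to0}h^{-2}\delta(q^h,f)\le\frac{\F}{3}\int_0^Xc'^2dx.
\end{equation}
\end{lemma}

\begin{theorem}
\label{thm:general}
Let $f$ be any phase density with $D_\infty<\infty$, and let $-\zeta=-2.338\ldots$ be the largest zero of the Airy function $\operatorname{Ai}$. Then, as identities in $[0,\infty]$,
\begin{equation}
\boxed{\;\lim_{d\to\infty}d^2\bigl[D_\infty-D^{\max}_d\bigr]=\frac{\pi^2}{3}\F,\qquad
\lim_{E\to\infty}E^2\bigl[D_\infty-D^{\max}(E)\bigr]=\frac{4\zeta^3}{81}\F\;}
\label{eq:general}
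\end{equation}
\end{theorem}

\begin{proof}
\textit{Upper bounds on the deficit.} We may assume $\F<\infty$. For the first limit, apply Lemma~\ref{lem:rough} to the sine state.

For the second, note that $\operatorname{Ai}(x-\zeta)$ is the Dirichlet ground state of $-\partial_x^2+x$ on $[0,\infty)$, with eigenvalue $\zeta$. By the virial theorem, its kinetic and potential energies are $\zeta/3$ and $2\zeta/3$. The profiles $c\propto(1-x/X)\operatorname{Ai}(x-\zeta)$ on $[0,X]$ therefore satisfy
\begin{equation}
\int_0^Xc'^2dx\to\frac\zeta3,\qquad \bar x\equiv\int_0^Xx\,c^2dx\to\frac{2\zeta}3\qquad(X\to\infty).
\end{equation}
The mean of $q^h$ is $\bar x/h+O(1)$. For $\eta>0$, the choice $h=(1+\eta)\bar x/E$ is thus allowed when $E$ is large. Apply Lemma~\ref{lem:rough}, and then let $\eta\to0$ and $X\to\infty$. The upper limit is at most $(\F/3)(2\zeta/3)^2(\zeta/3)=4\zeta^3\F/81$.

\textit{Lower bounds for smooth positive $f$.} The first is Theorem~\ref{thm:optimal}. For the second, fix $0<\lambda<\zeta$ and $\eta>0$. Take a test function with $u(x)=\operatorname{Ai}(x-\lambda)+\eta$ for $x\ge0$. On this half-line,
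\begin{equation}
-\frac{u''}{u}=(\lambda-x)\,\frac{\operatorname{Ai}(x-\lambda)}{\operatorname{Ai}(x-\lambda)+\eta}\ge\lambda-x-C_\lambda\eta .
\end{equation}
For $x\ge\lambda$ this holds because the fraction lies in $(0,1)$. For $x\le\lambda$ it holds because $\operatorname{Ai}$ has a positive minimum on $[-\lambda,0]$. Equation~\eqref{eq:test} now shows that every $q$ of mean at most $E$ satisfies
\begin{equation}
\delta(q,f)\ge\frac{\F h^2}{3}\,(\lambda-hE-C_\lambda\eta)-Ch^4 .
\end{equation}
Set $h=2\zeta/(3E)$. Letting $E\to\infty$, then $\eta\to0$, and then $\lambda\to\zeta$ gives the bound $4\zeta^3\F/81$.

\textit{Lower bounds for arbitrary $f$.} Let $f^\tau$ be the convolution of $f$ with the heat kernel of the circle at time $\tau>0$. It is smooth, strictly positive, and a mixture of rotations of $f$. Rotations leave the deficit unchanged, so Eq.~\eqref{eq:convex} gives $\delta(q,f)\ge\delta(q,f^\tau)$ for every $q$. Both lower bounds therefore hold for $f$ with $\F(f^\tau)$ in place of $\F(f)$. As $\tau\to0$, $f^\tau\to f$ in $L^1$ and hence $\sqrt{f^\tau}\to\sqrt f$ in $L^2$. Lower semicontinuity of the $H^1$ seminorm gives $\liminf_{\tau\to0}\F(f^\tau)\ge\F(f)$, also when $\F(f)=\infty$.
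\end{proof}

Combining Theorem~\ref{thm:general} with the capacity formula of Ref.~\cite{ArqandSmith}, stated in Sec.~\ref{sec:model}, gives the following.

\begin{corollary}[High-energy capacities]
If $\F<\infty$, the quantum, private, two-way quantum, and two-way private capacities of $\Lambda_f$ at mean photon number at most $E$ all equal
\begin{equation}
D_\infty-\frac{4\zeta^3\F}{81E^2}+o(E^{-2})
\end{equation}
nats per use. If $\F=\infty$, their gap to $D_\infty$ closes more slowly than $E^{-2}$.
\end{corollary}

For comparison, Theorem~\ref{thm:bell} shows that the uniform inputs of Ref.~\cite{LamiWilde} leave a gap asymptotic to $C_D(r)/(2E)$ when $f=f_r$.

\section{A Unified Law for Negativity and Discord}
\label{sec:unified}

We return to $f=f_r$. The partial transpose of the state~\eqref{eq:state} has one negative eigenvalue $-M_{nm}$ for each populated pair $m<n$~\cite{Rains,Akhound}. Its negativity is therefore
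\begin{equation}
\mathcal N(q)=\sum_{k\ge1}r^{k^2}\sum_n\sqrt{q_nq_{n+k}}=\tfrac12\bigl(\langle\sqrt q,T_d\sqrt q\rangle-1\bigr).
\end{equation}
Since $T_d$ has positive entries, the maximum over $q$ is set by its largest eigenvalue. For a smooth even symbol $f$ with a unique nondegenerate maximum at $\theta=0$, this eigenvalue is $f(0)+\pi^2f''(0)/(2d^2)+o(d^{-2})$, by a theorem of Kac, Murdock, and Szeg\H{o}~\cite{KMS}. The sine state attains the resulting value, because it has $\sum_n\sqrt{q_nq_{n+k}}=1-\pi^2k^2/(2d^2)+O(k^3/d^3)$.

Together with Eq.~\eqref{eq:neg-bell} and Theorems~\ref{thm:bell} and~\ref{thm:optimal}, this shows that both $W=\mathcal N$ and $W=D$ obey
\begin{equation}
W^{\rm Bell}_d=W_\infty-\frac{C_W}{d}+O(r^{2d}),\qquad
W^{\max}_d=W_\infty-\frac{\pi^2B_W}{d^2}+o(d^{-2}).
\end{equation}
Here $\mathcal N_\infty$ and $C_{\mathcal N}$ are the two sums in Eq.~\eqref{eq:neg-bell}, $B_{\mathcal N}=\frac12\sum_{k\ge1}k^2r^{k^2}$, and $B_D=\F(r)/3$ is given by Eq.~\eqref{eq:series}.

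The sine state attains the second expansion for both measures and does not depend on $r$. It can thus be prepared without knowing the reservoir or the readout time. Its non-Markovian revival amplitudes, which are differences between two values of $r$, converge with an $O(d^{-2})$ correction.

\section{Limitations of Scope}

\begin{itemize}
\item When both qudits are noisy, we optimize over the correlated states~\eqref{eq:initial} only, and make no claim about other bipartite inputs. The capacity statements for $\Lambda_f$ carry no such restriction.
\item All limits are taken at fixed noise. The error constants and $d_0$ are not claimed to be uniform as $r\to1$.
\item The $O(d^{-3})$ error requires a smooth positive density. For general densities and for the energy constraint we obtain the leading correction only. If $\F=\infty$, we do not determine the rate.
\item The sine state is asymptotically optimal. We do not identify the exact maximizer at finite $d$.
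\end{itemize}

\section{Discussion and Conclusions}

We have proved the $1/d$ saturation law for the discord of a dephased Bell state, including its coefficient and the leading form of its remainder. This rate comes from the sharp edges of the initial populations. The optimal rate is $1/d^2$, and its coefficient depends on the environment only through the Fisher information of the phase noise.

The same quantity fixes the resources needed to approach the capacity of a dephasing channel. When $0<\F<\infty$, coming within a small gap $\varepsilon$ of $D_\infty$ requires asymptotically $\pi\sqrt{\F/(3\varepsilon)}$ levels, or a mean photon number $\frac29\sqrt{\zeta^3\F/\varepsilon}$, and these amounts suffice. In the independent boson model, the maximally entangled state needs asymptotically $C_D/\varepsilon$ levels for the same accuracy.

\appendix

\section{Detailed Derivation of the Remainder $R_d$}
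\label{app:remainder}

Write $f=f_r$, regarded as an analytic function of $z\ne0$. From Eq.~\eqref{eq:BO},
\begin{equation}
\Tr\mathsf K_d=\sum_{j\ge1}j\,|b_{d+j}|^2,\qquad
\Tr\mathsf K_d\le-\ln\det(1-\mathsf K_d)\le\frac{\Tr\mathsf K_d}{1-\Tr\mathsf K_d},
\label{eq:trace}
\end{equation}
where the last bound requires $\Tr\mathsf K_d<1$.

\textit{Step 1 -- Small $s$.} Fix $\varrho\in(r^{-1},r^{-3})$. By Eq.~\eqref{eq:triple}, the only zero of $f$ in $1\le|z|\le\varrho$ is the simple zero $z=-1/r$. At $s=0$ we have $\phi_\pm=\prod_{m\ge1}(1+r^{2m-1}z^{\pm1})$. As $z\to-1/r$, therefore,
\begin{equation}
\phi_-\to G,\qquad \phi_+\sim G\,(1+rz),\qquad f\sim G^3(1+rz),\qquad b\sim\frac1{1+rz}.
\end{equation}
Choose $s_0>0$ small. For $0\le s\le s_0$, Rouch\'e's theorem and the implicit function theorem show that $f+s$ has exactly one zero in the annulus, namely
\begin{equation}
z_s=-r^{-1}\bigl[1+s/G^3+O(s^2)\bigr].
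\end{equation}
We take $s_0$ small enough that $|rz_s|\ge e^{s/(2G^3)}$.

The function $\phi_-$ is analytic for $|z|\ge1$ and depends smoothly on $s$. Hence $b=e^{L_0}\phi_-^2/(f+s)$ has a single simple pole in the annulus. Moving the contour for $b_m$ to $|z|=\varrho$ gives, uniformly in $s\le s_0$,
\begin{equation}
b_m(s)=\beta(s)\,z_s^{-m}+O(\varrho^{-m}),\qquad\beta(s)=1+O(s).
\end{equation}
Substituting into Eq.~\eqref{eq:trace} yields
\begin{equation}
\Tr\mathsf K_d(s)=\frac{r^{2d+2}}{(1-r^2)^2}\,[1+O(s)]\,|rz_s|^{-2d}+O\bigl((r/\varrho)^d\bigr).
\end{equation}
Since $r/\varrho<r^2$, Laplace's method at the endpoint $s=0$ gives
\begin{equation}
\int_0^{s_0}\Tr\mathsf K_d(s)\,ds=\frac{r^{2d+2}}{(1-r^2)^2}\,\frac{G^3}{2d}\,[1+O(1/d)].
\label{eq:laplace}
\end{equation}

\textit{Step 2 -- The range $s\ge s_0$.} On the circle $|z|=1/r$, the triple product reads
\begin{equation}
f(e^{i\theta}/r)=G\,(1+e^{i\theta})\prod_{m\ge1}\bigl|1+r^{2m}e^{i\theta}\bigr|^2,
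\end{equation}
so $\operatorname{Re}f\ge0$ there. The same holds on $|z|=r$, because $f(1/z)=f(z)$. By the minimum principle it holds between the two circles. Continuity then provides $\varrho_1>1/r$ such that $\operatorname{Re}f\ge-s_0/2$ for $\varrho_1^{-1}\le|z|\le\varrho_1$.

On this annulus, $\ln(1+f/s)$ is analytic and $O(1/s)$ for $s\ge s_0$. Cauchy's estimate gives $|L_k(s)|\le Cs^{-1}\varrho_1^{-k}$ for $k\ge1$. Fix $\varrho_2\in(1/r,\varrho_1)$. Then $b=1+O(1/s)$ on $|z|=\varrho_2$, so $|b_m|\le Cs^{-1}\varrho_2^{-m}$ for $m\ge1$ and
\begin{equation}
\Tr\mathsf K_d(s)\le Cs^{-2}\varrho_2^{-2d}.
\end{equation}
The integral of this bound over $s\ge s_0$ is exponentially smaller than Eq.~\eqref{eq:laplace}.

\textit{Step 3 -- Conclusion.} The two steps show that $\Tr\mathsf K_d(s)=O(r^{2d})$ uniformly in $s$. By Eq.~\eqref{eq:trace}, replacing $-\ln\det(1-\mathsf K_d)$ by $\Tr\mathsf K_d$ in Eq.~\eqref{eq:R-exact} causes a relative error $O(r^{2d})$. Dividing Eq.~\eqref{eq:laplace} by $d$ proves Eq.~\eqref{eq:remainder}.

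\section{Proof of Lemma~\ref{lem:rough}}
\label{app:rough}

We split $f$ into a part covered by Lemma~\ref{lem:profile} and a part with small Fisher information, for which a crude bound suffices.

\textit{Step 1 -- A crude bound.} We claim that for all phase densities and all small $h$,
\begin{equation}
\delta(q^h,f)\le Ch^2\F(f),
\label{eq:crude}
\end{equation}
with $C$ depending only on the profile $c$. The canonical phase measurement maps $M_f$ to the density $f*\nu$ and $\operatorname{diag}q^h$ to the uniform density, where
\begin{equation}
\nu(y)=\Bigl|\sum_n\sqrt{q^h_n}\,e^{iny}\Bigr|^2 .
\end{equation}
The sequence $\sqrt{q_n^h}$ has $\ell^1$ norm $O(h^{-1/2})$. Its second difference has $\ell^1$ norm $O(h^{3/2})$, because $c'$ has bounded variation on $\mathbb R$. Summing by parts twice gives
\begin{equation}
\nu(y)\le Ch^{-1}Y^{-4},\qquad Y=1+|y|/h,\quad|y|\le\pi .
\label{eq:kernel}
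\end{equation}
By Eq.~\eqref{eq:discord} and data processing, $D(q^h)\ge\int(f*\nu)\ln(f*\nu)$. Hence $\delta(q^h,f)\le\int\mathcal E$, where
\begin{equation}
\mathcal E=(f\ln f)*\nu-(f*\nu)\ln(f*\nu).
\end{equation}

Put $p=\sqrt f$. For any $m>0$, the inequality $w\ln w\ge w\ln m^2+w-m^2$, applied to $w=(f*\nu)(\theta)$, gives
\begin{equation}
\mathcal E(\theta)\le m^2\int_{-\pi}^{\pi}\nu(y)\,\bigl(x^2\ln x^2-x^2+1\bigr)\frac{dy}{2\pi},\qquad x=\frac{p(\theta-y)}{m}.
\label{eq:ent}
\end{equation}
Define $A(\theta)^2=h\int_{-\pi}^\pi p'(\theta-y)^2\,Y^{-3/2}dy$. Then $\int A^2\le h^2\F(f)$, and the Cauchy--Schwarz inequality gives $|p(\theta-y)-p(\theta)|\le A(\theta)Y^{5/4}$.

Choose $m=p(\theta)+A(\theta)$, which is positive because $p$ is not identically zero. Then $m|x-1|\le2AY^{5/4}$ and $x\le3Y^{5/4}$. For all $x\ge0$ we have $x^2\ln x^2-x^2+1\le C(x-1)^2\ln(2+x)$. Equations~\eqref{eq:kernel} and~\eqref{eq:ent} now give
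\begin{equation}
\mathcal E(\theta)\le CA(\theta)^2\int_{-\pi}^\pi h^{-1}Y^{-3/2}\ln(2Y)\,dy\le CA(\theta)^2 .
\end{equation}
Integrating over $\theta$ proves Eq.~\eqref{eq:crude}.

\textit{Step 2 -- Splitting the density.} Extend $\F$ to unnormalized functions by the same formula, so that it is homogeneous of degree one. Since $\F(f)<\infty$, the density $f$ is continuous and belongs to $H^1$. Fix $\eta\in(0,1)$. Let $\Phi$ be a smooth function with values in $[0,1]$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. For $\tau>0$, set
\begin{equation}
\chi_0=f^{1/144}\,\Phi(f/\tau),\qquad \tilde f_1=(1-\eta)\chi_0^{144},\qquad \tilde f_2=f-\tilde f_1\ge\eta f .
\end{equation}
Where $f>2\tau$, the two parts equal $(1-\eta)f$ and $\eta f$. Where $0<f\le2\tau$, both Fisher integrands are at most $C_\eta f'^2/f$, with $C_\eta$ independent of $\tau$. By dominated convergence, $\F(\tilde f_1)\to(1-\eta)\F(f)$ and $\F(\tilde f_2)\to\eta\F(f)$ as $\tau\to0$.

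At fixed $\tau$, the function $\chi_0$ lies in $H^1$ and is supported in $\{f\ge\tau\}$. Mollifying it gives smooth functions $\chi\ge0$ that converge to $\chi_0$ uniformly and in $H^1$, and that are eventually supported in $\{f>\tau/2\}$. Put $f_1=(1-\eta)\chi^{144}$ and $f_2=f-f_1$. Then
\begin{equation}
\F(f_1)=144^2(1-\eta)\int\chi^{142}\chi'^2\longrightarrow\F(\tilde f_1).
\end{equation}
On $\{f\ge\tau/2\}$ we eventually have $f_2\ge\eta\tau/4$, and elsewhere $f_2=f=\tilde f_2$. Since $f_2\to\tilde f_2$ uniformly and in $H^1$, it follows that $\F(f_2)\to\F(\tilde f_2)$. Taking $\tau$ small and then the mollifier narrow, we obtain $f=f_1+f_2$ with both parts nonnegative and nonzero, and
\begin{equation}
\F(f_1)\le\F(f)+\eta,\qquad \F(f_2)\le\eta\,\F(f)+\eta .
\end{equation}

\textit{Step 3 -- Conclusion.} With $w_i=\int f_i$, Eq.~\eqref{eq:convex} gives $\delta(q^h,f)\le\sum_iw_i\,\delta(q^h,f_i/w_i)$. Apply the second case of Lemma~\ref{lem:profile} to $f_1/w_1$ and Eq.~\eqref{eq:crude} to $f_2/w_2$. The result is
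\begin{equation}
\limsup_{h\to0}h^{-2}\delta(q^h,f)\le\frac{\F(f_1)}{3}\int_0^Xc'^2dx+C\,\F(f_2).
\end{equation}
Letting $\eta\to0$ completes the proof.

\end{document}
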